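# The joint spectrum of ordinary Diophantine exponents of lattices and matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the ways in which the orbit of a lattice under the full diagonal group can go to infinity at a linear rate along subsequences, in all directions and all ranks simultaneously. As a consequence we find the joint spectrum of the Diophantine exponents of a lattice and its dual, and the Hausdorff dimension of every joint level set. This solves two problems of German. We also classify the ordinary approximation properties of a real matrix and its transpose for all weights at once. In particular, the multiplicative transference inequalities are sharp in every dimension, and we find the joint spectrum of the classical and multiplicative exponents.

## 1. Introduction

Let $G=\mathrm{SL}_d(\mathbb R)$. Let $\mathcal L_d=G/\mathrm{SL}_d(\mathbb Z)$ be the space of lattices of covolume 1, with its invariant probability measure $\mu$. We write $|\cdot|$ for the sup norm and $t^+=\max(t,0)$. A *cone* is a set invariant under multiplication by positive numbers; it need not be convex.

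### 1.1. Lattice exponents

Put $\Pi(x)=|x_1\cdots x_d|^{1/d}$. The Diophantine exponent of a lattice $\Lambda$ is
$$\omega(\Lambda)=\sup\{\gamma:\ \Pi(x)\le |x|^{-\gamma}\text{ for infinitely many }x\in\Lambda\}.$$
It is convenient to use $\psi(\Lambda)=\omega(\Lambda)/(1+\omega(\Lambda))\in[0,1]$.

Let $d\ge3$. German [G3] showed that $\omega$ takes every value in $[3-d/(d-1)^2,\infty]$. Moshchevitin [M] recently proved that it takes every value in $[0,\infty]$. For the dual lattice $\Lambda^*$, German's transference theorem [G2] says that $p=\psi(\Lambda)$ and $p^*=\psi(\Lambda^*)$ satisfy
$$p\le(d-1)^2p^*,\qquad p^*\le(d-1)^2p.\tag{1}$$

Problem 3 of [G4] asks whether (1) describes the joint spectrum. Problem 2 asks for the Hausdorff dimension of $\{\omega\ge\lambda\}$. The only nonzero pairs $(\omega(\Lambda),\omega(\Lambda^*))$ recorded in [G3, G4] form a finite set, and each has an infinite entry.

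Call $\Lambda$ *totally irrational* if neither $\Lambda$ nor $\Lambda^*$ has a nonzero point in a coordinate hyperplane. Technau and Widmer [TW] constructed totally irrational lattices with $\omega(\Lambda)\le d$ and $\omega(\Lambda^*)=\infty$.

**Theorem A.** *Let $d\ge3$ and $p,p^*\in[0,1]$. There is a lattice $\Lambda\in\mathcal L_d$ with $\psi(\Lambda)=p$ and $\psi(\Lambda^*)=p^*$ if and only if (1) holds. In that case the set of such lattices has Hausdorff dimension*
$$d^2-1-\max(p,p^*).$$
*So does the set of its totally irrational members in any nonempty open subset of $\mathcal L_d$. Moreover, $\dim_H\{\Lambda:\omega(\Lambda)\ge\lambda\}=d^2-2+1/(1+\lambda)$ for $0\le\lambda\le\infty$.*

### 1.2. All directions and all ranks

Theorem A comes from a classification, valid for all $d\ge2$. Let
$$\mathfrak a=\Big\{u\in\mathbb R^d:\sum u_i=0\Big\},\qquad a_u=\mathrm{diag}(e^{-u_1},\dots,e^{-u_d}).$$

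A *polygon* is a real sequence $F=(F_0,\dots,F_d)$ with $F_0=F_d=0$. Polygons are compared coordinatewise. Let $\mathcal C$ be the set of concave polygons, and let $\operatorname{env}F\in\mathcal C$ be the least concave majorant of $F$. The map $\operatorname{env}$ is monotone, positively homogeneous and 1-Lipschitz. We use two polygons throughout:

- $\sigma(u)\in\mathcal C$, where $\sigma_k(u)$ is the sum of the $k$ largest coordinates of $u\in\mathfrak a$;
- $h(\Lambda)$, where $e^{-h_k(\Lambda)}$ is the least covolume of a rank $k$ subgroup of $\Lambda$.

Multiparametric geometry of numbers [G5] studies the map $u\mapsto h(a_u\Lambda)$. Along a single ray its behaviour is described by the theorems of Roy [R1], Das–Fishman–Simmons–Urbański [DFSU] and Solan [So]. On all of $\mathfrak a$, a description even up to $o(|u|)$ is an open problem [R3]. We solve the part of this problem that governs ordinary, as opposed to uniform, exponents.

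Define the *escape cone*
$$K(\Lambda)=\{(u,H)\in\mathfrak a\times\mathcal C:\ h(a_{tu}\Lambda)\ge tH-o(t)\text{ along some sequence }t\to\infty\},$$
and put
$$\Phi_{u,H}(v)=\operatorname{env}\big(H-\sigma(u-v)\big).$$

**Theorem B.** *A set $K\subset\mathfrak a\times\mathcal C$ is the escape cone of a lattice if and only if it is a nonempty closed cone and, for every $(u,H)\in K$:*

*(K1) $H\le\sigma(u)$;*

*(K2) $(v,H')\in K$ whenever $v\in\mathfrak a$, $H'\in\mathcal C$ and $H'\le\Phi_{u,H}(v)$.*

*Each such $K$ is attained by a dense set of totally irrational lattices.*

In particular one can prescribe all the directional exponents
$$\delta^\Lambda_k(u)=\limsup_{t\to\infty}h_k(a_{tu}\Lambda)/t.$$

**Corollary C.** *Functions $\delta_1,\dots,\delta_{d-1}:\mathfrak a\to[0,\infty)$ are the directional exponents of a lattice if and only if they are positively homogeneous of degree one and satisfy*
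$$\delta_k(u)-\delta_k(v)\le\sigma_k(u-v)\quad(k\le d-1),\qquad \frac{d-k-1}{d-k}\,\delta_k\le\delta_{k+1}\le\frac{k+1}{k}\,\delta_k\quad(k\le d-2).$$

For the single direction $(d-1,-1,\dots,-1)$, this is Roy's solution [R2] of the Schmidt–Laurent spectrum problem.

### 1.3. Matrices

Let $\Theta$ be a real $n\times m$ matrix, and let $\|\cdot\|$ be the distance to the nearest integer. Put $\mathcal Q=[0,\infty)^m\times[0,\infty)^n$ and $\mathcal Q'=[0,\infty)^n\times[0,\infty)^m$. Write $\Sigma x$ for the sum of the coordinates of $x$.

Let $A(\Theta)$ be the set of $(x,y)\in\mathcal Q$ such that, for every $\varepsilon>0$, the system
$$|q_i|\le e^{t(x_i+\varepsilon)}\ \ (i\le m),\qquad \|(\Theta q)_j\|\le e^{-t(y_j-\varepsilon)}\ \ (j\le n)\tag{2}$$
has a solution $q\in\mathbb Z^m\setminus\{0\}$ for arbitrarily large $t$. This is a closed cone. It is *monotone*: one may increase $x$ and decrease $y$. It determines the ordinary exponent of $\Theta$ for every choice of weights, and also the multiplicative exponent.

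For $P=(x,y)\in\mathcal Q$ with $x\ne0$ we define two sets of consequences of $P$. The set $M(P)$ consists of those $(X,Y)\in\mathcal Q$ for which either $\Sigma Y\le\Sigma X$ or, for some $r\ge0$,
$$X_i\ge x_i+r\ \text{ for all }i,\qquad \sum_{j:\,Y_j>y_j-r}Y_j\le r.\tag{3}$$
The set $M'(P)$ consists of those $(X,Y)\in\mathcal Q'$ for which either $\Sigma Y\le\Sigma X$ or, for some $s>0$,
$$\sum_{i\le m}\max(Y_i,x_i+s)\le s+\sum_{j\le n}\min\big(X_j,(y_j-s)^+\big).\tag{4}$$
Condition (3) accounts for multiples of a solution, and (4) for transference. For $P\in\mathcal Q'$ use the same definitions with $m$ and $n$ interchanged.

**Theorem D.** *Let $A\subset\mathcal Q$ and $A'\subset\mathcal Q'$ be nonempty closed monotone cones. There is a matrix with $A(\Theta)=A$ and $A(\Theta^{\mathsf T})=A'$ if and only if, for all $P=(x,y)$ with $x\ne0$,*
$$P\in A\ \Rightarrow\ M(P)\subset A,\ M'(P)\subset A';\qquad P\in A'\ \Rightarrow\ M(P)\subset A',\ M'(P)\subset A.$$
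*The entries of $\Theta$ can be taken algebraically independent.*

Let $\omega(\Theta)$ and $\omega_\times(\Theta)$ be the suprema of those $\gamma$ for which, respectively,
$$\max_j\|(\Theta q)_j\|\le|q|^{-\gamma},\qquad \prod_j\|(\Theta q)_j\|^{1/n}\le\prod_i\max(1,|q_i|)^{-\gamma/m}$$
has infinitely many integer solutions. See [B] for background. Put $\varphi_k(\gamma)=k\gamma/(1-(k-1)\gamma)$ if $\gamma<\infty$ and $(k-1)\gamma<1$, and $\varphi_k(\gamma)=\infty$ otherwise.

**Corollary E.** *(a) The values of $(\omega_\times(\Theta),\omega_\times(\Theta^{\mathsf T}))$ are exactly the pairs $(\gamma,\gamma')\in[m/n,\infty]\times[n/m,\infty]$ with*
$$\gamma'\ge\frac{n\gamma+n-1}{(m-1)\gamma+m},\qquad \gamma\ge\frac{m\gamma'+m-1}{(n-1)\gamma'+n},$$
*where the fractions are read as limits at $\infty$.*

*(b) The values of $(\omega(\Theta),\omega_\times(\Theta))$ are exactly the pairs $(\gamma,\gamma_\times)$ with*
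$$\frac mn\le\gamma\le\gamma_\times\le\frac mn\sum_{k=1}^n\varphi_k(\gamma).$$

The inequalities in (a) are German's [G1], extending work of Schmidt and Wang [SW]. What is new is that every such pair occurs. As an example of (b), if $(\alpha,\beta)$ has simultaneous exponent $1/2$, then $\|q\alpha\|\,\|q\beta\|\gg_\varepsilon q^{-5/2-\varepsilon}$, and $5/2$ is optimal.

### 1.4. Method

For each desired excursion we construct a random lattice or matrix that makes this excursion at a large scale $T$. We prove two things about it. First, it equidistributes as $T\to\infty$. Second, uniformly in $T$, it is exponentially unlikely to make an excursion that is not forced by the desired one. A Baire category argument on a suitable closed set of positive measure then combines countably many excursions.

Beyond classical geometry of numbers and measure theory, we use an equidistribution theorem of Mohammadi and Salehi Golsefidy and, for the dimension, Rogers' second moment formula. Both are stated where they are used.

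## 2. A gluing lemma

Let $\mathcal X$ be a connected complete Riemannian manifold of dimension $D$ and finite volume, with distance $\rho$ and normalized volume $\mu$. The $s$-energy of a measure is $I_s(\nu)=\iint\rho(x,y)^{-s}\,d\nu(x)\,d\nu(y)$. Recall that a Borel set carrying a probability measure of finite $s$-energy has Hausdorff dimension at least $s$.

**Lemma 1.** *Let $B_i$ be countably many open sets with $\mu(\partial B_i)=0$, and let $Z$ be a countable union of closed null sets. For each $P$ in a nonempty countable set and each $T\in\mathbb N$, let $\nu_{P,T}$ be a probability measure with bounded density, the bound depending on $P$ and $T$. Let $O_{P,T}$ be an open set with $\nu_{P,T}(O_{P,T})=1$. Suppose that for every $P$*
$$\nu_{P,T}\to\mu\ \text{ weakly as }T\to\infty,\qquad \sum_i\sup_T\nu_{P,T}(B_i)<\infty.\tag{5}$$
*Let $W$ be the set of points outside $Z$ that lie in only finitely many $B_i$ and, for every $P$, in infinitely many $O_{P,T}$. Then $W$ is dense.*

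*If moreover $0<s<D$ and $\sup_TI_s(\nu_{P,T})<\infty$ for every $P$, then $W$ has Hausdorff dimension at least $s$ in every nonempty open set.*

The use of weakly convergent measures of bounded energy follows Persson and Reeve [PR].

*Proof.* Fix a nonempty relatively compact open set $U$. As $B_i$ is open, (5) gives $\sum\mu(B_i)<\infty$. Choose $i_0$ so that the closed set $\mathcal Y_0=\mathcal X\setminus\bigcup_{i\ge i_0}B_i$ meets $U$ in positive measure. Let $\mathcal Y\subset\mathcal Y_0$ be the support of $\mu|_{\mathcal Y_0}$. The set $\mathcal Y_0\setminus\mathcal Y$ is null for all our measures.

Each set $\mathcal X\setminus\bigcup_{i_0\le i\le l}B_i$ has null boundary, so the restrictions of $\nu_{P,T}$ to it converge weakly to the restriction of $\mu$. Letting $l\to\infty$ and using the uniform tail bound in (5), we get
$$\nu_{P,T}|_{\mathcal Y}\to\mu|_{\mathcal Y}\quad\text{weakly}.\tag{6}$$

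Write $Z$ as an increasing union of closed null sets $Z_l$, and put $V_{P,l}=\bigcup_{T\ge l}O_{P,T}\setminus Z_l$. This open set has full $\nu_{P,T}$-measure for $T\ge l$. By (6), every open set meeting $\mathcal Y$ meets $\mathcal Y\cap V_{P,l}$. By Baire's theorem, $\mathcal Y\cap\bigcap_{P,l}V_{P,l}$ is dense in $\mathcal Y$. It is contained in $W$, so $W$ meets $U$.

For the second assertion fix $0<t<s$. Let $\mathcal M_0$ be the set of probability measures $f\mu|_{\mathcal Y}$ with $0\le f\in C_c(U)$ and $t$-energy less than $L$, where $L$ is large enough for this set to be nonempty. Its weak closure $\mathcal M$ is a compact metrizable space of probability measures on $\mathcal Y\cap\overline U$. By lower semicontinuity, $I_t\le L$ on $\mathcal M$.

Take $\eta=f\mu|_{\mathcal Y}\in\mathcal M_0$, and let $\eta_T$ be the normalization of $f\nu_{P,T}|_{\mathcal Y}$. By (6), $\eta_T\to\eta$. Since $I_s(\eta_T)$ is bounded for large $T$, pairs at distance less than $r$ contribute $O(r^{s-t})$ to $I_t(\eta_T)$. Hence $I_t(\eta_T)\to I_t(\eta)<L$.

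The density of $\eta_T$ with respect to $\mu|_{\mathcal Y}$ is the almost everywhere limit of a uniformly bounded sequence of nonnegative functions in $C_c(U)$. By dominated convergence the corresponding masses and $t$-energies converge. Thus $\eta_T\in\mathcal M$ for large $T$.

It follows that the open subsets $\{\eta:\eta(V_{P,l})>1-1/j\}$ of $\mathcal M$ are dense. By Baire's theorem some $\eta\in\mathcal M$ lies in all of them. It is carried by $W\cap\overline U$ and has finite $t$-energy. Since $U$ and $t<s$ were arbitrary, the lemma follows. ∎

## 3. A random lattice with one prescribed excursion

In this section implied constants depend only on $d$. Let $\lambda_j$ denote the successive minima. Minkowski's second theorem gives $h_k(\Lambda)=-\sum_{j\le k}\log\lambda_j(\Lambda)+O(1)$, and hence
$$h(\Lambda)=\operatorname{env}h(\Lambda)+O(1).\tag{7}$$
The Euclidean operator norm of $a_{v-u}$ on $\bigwedge^k\mathbb R^d$ is $e^{\sigma_k(u-v)}$. Therefore
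$$h(a_v\Lambda)\ge h(a_u\Lambda)-\sigma(u-v).\tag{8}$$
We also use the continuity of $h$ on $\mathcal L_d$, and the identities $h_k(\Lambda^*)=h_{d-k}(\Lambda)$ and $\sigma_k(-u)=\sigma_{d-k}(u)$.

For a polygon $F$ let $b_F\in G$ be the diagonal matrix with entries $e^{F_{i-1}-F_i}$. The product of its first $k$ entries is $e^{-F_k}$. Let $N$ be the group of upper triangular unipotent matrices. Let $n\in N$ be random, with independent entries uniform in $[0,1)$ above the diagonal. The law of $n\mathbb Z^d$ is the $N$-invariant probability measure on the compact orbit $N\mathbb Z^d$.

**Equidistribution theorem** (Mohammadi–Salehi Golsefidy [MS]; see [DKL] for an effective form for $\mathcal L_d$). *If $F_k\to-\infty$ for all $0<k<d$, then the law of $b_Fn\mathbb Z^d$ converges weakly to $\mu$.*

The next lemma treats arbitrary $F$. It is an elementary instance of a principle familiar from quantitative nondivergence (compare [Sa]).

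**Lemma 2.** *For every polygon $F$ and every $r\ge0$,*
$$\mathbb P\big\{|h(b_Fn\mathbb Z^d)-\operatorname{env}F|>r\big\}\ll e^{-r/d}.$$

*Proof.* Put $E=\operatorname{env}F$, $c_i=e^{F_{i-1}-F_i}$ and $\ell_i=e^{E_{i-1}-E_i}$. Then $\ell_1\le\dots\le\ell_d$. The first $k$ columns of $b_Fn$ span a subgroup of covolume $e^{-F_k}$. So $h\ge F$, and $h\ge E-O(1)$ by (7).

For the upper bound fix $0<\varepsilon\le1/2$ and $1\le j\le d$. Let $k$ be the largest index below $j$ with $E_k=F_k$. Then $E$ is affine on $[k,j]$, so
$$c_{k+1}\cdots c_j=e^{F_k-F_j}\ge e^{E_k-E_j}=\ell_j^{\,j-k}.$$
Suppose that the last nonzero coordinate of $z\in\mathbb Z^d$ is $z_j$, and that $|b_Fnz|\le\varepsilon\ell_j$. Then
$$\Big|z_i+\sum_{i<l\le j}n_{il}z_l\Big|\le\varepsilon\ell_j/c_i\qquad(k<i\le j).$$

We count the solutions $(z_{k+1},\dots,z_j)$ of this system with $z_j\ne0$. There are at most $2\varepsilon\ell_j/c_j$ choices of $z_j$. For $i<j$ and given $z_{i+1},\dots,z_j$, the sum is uniform modulo 1 and independent of the other rows of $n$. So the expected number of choices of $z_i$ is $2\varepsilon\ell_j/c_i$. The expected number of solutions is therefore at most $(2\varepsilon)^{j-k}\le2\varepsilon$.

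With probability at least $1-2d\varepsilon$, there is thus no such $z$ for any $j$. Among any $j$ independent integer vectors, one has its last nonzero coordinate in position at least $j$. Hence $\lambda_j\ge\varepsilon\ell_j$ for all $j$, and $h_k\le E_k+d\log(1/\varepsilon)+O(1)$ for all $k$. ∎

Call $(u,H)\in\mathfrak a\times\mathcal C$ a *target* if $H_k<\sigma_k(u)$ for $0<k<d$. Fix once and for all a small closed ball $\Omega\subset G$ on which no minor vanishes. Let $g$ be Haar-uniform in $\Omega$ and independent of $n$. For a target $(u,H)$, let $\nu_T$ be the law of
$$\Lambda=a_{-Tu}\,g\,b_{TH}\,n\,\mathbb Z^d.\tag{9}$$

**Lemma 3.** *(a) For all $T$, all $v\in\mathfrak a$ and all $r\ge0$,*
$$\nu_T\big\{|h(a_v\Lambda)-\Phi_{Tu,TH}(v)|>r\big\}\ll e^{-r/d}.$$

*(b) Almost surely $h(a_{Tu}\Lambda)\ge TH-O(1)$.*

*(c) $\nu_T\to\mu$ weakly as $T\to\infty$.*

*(d) If $b_{TH}=\mathrm{diag}(b_1,\dots,b_d)$, then $\nu_T$ has density $\ll\prod_{i<j}b_j/b_i$.*

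*Proof.* Fix $g$ and $v$, and write the Iwasawa decomposition
$$a_{v-Tu}\,g\,b_{TH}=\kappa\,b_F\,n',\qquad \kappa\in\mathrm{SO}(d),\quad n'\in N.$$
Apply both sides to $e_1\wedge\dots\wedge e_k$. All minors of $g$ have absolute value $\asymp1$, so
$$F=TH-\sigma(Tu-v)+O(1).$$
By $N$-invariance, the law of $a_v\Lambda$ given $g$ is that of $\kappa b_Fn\mathbb Z^d$. Lemma 2 gives (a). The inequality $h\ge F$ at $v=u$ gives (b).

At $v=0$ we have $F_k\to-\infty$ for $0<k<d$, because $(u,H)$ is a target. The equidistribution theorem and the compactness of $\mathrm{SO}(d)$ show that the law of $\Lambda$ given $g$ tends to $\mu$. Integrating over $g$ gives (c).

For (d) put $b=b_{TH}$. Concavity of $H$ gives $b_1\le\dots\le b_d$, so $bnb^{-1}$ is bounded. Given $n$, the matrix $g'=gbnb^{-1}$ is uniform on a right translate of $\Omega$ lying in a fixed compact set $\Omega'$. Since $\Lambda=a_{-Tu}g'b\mathbb Z^d$, the density is at most a constant times the largest size of a fibre of the map $g'\mapsto g'b\mathbb Z^d$ on $\Omega'$.

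Two points of a fibre differ by $b\gamma b^{-1}$, where $\gamma$ is an integer matrix with $|\gamma_{ij}|\ll b_j/b_i$. There are $\ll\prod_{i<j}b_j/b_i$ such matrices. ∎

## 4. Proofs of Theorem B and Corollary C

Call $K\subset\mathfrak a\times\mathcal C$ *hereditary* if $(v,H)\in K$, $H'\in\mathcal C$ and $H'\le H$ imply $(v,H')\in K$.

**Proposition 4.** *Let $K$ be a hereditary closed cone. Let $\mathcal P$ be a nonempty countable set of targets such that $(v,\Phi_{u,H}(v))\in K$ for all $(u,H)\in\mathcal P$ and $v\in\mathfrak a$. Then $\mathcal P\subset K(\Lambda)\subset K$ for a dense set of totally irrational lattices $\Lambda$.*

*Proof.* Put $\Delta_v(\Lambda)=\operatorname{dist}\big((v,h(a_v\Lambda)),K\big)$, a continuous function of $\Lambda$. For $v\in\mathfrak a\cap\mathbb Z^d$ choose $r_v\in[|v|^{1/2},|v|^{1/2}+1]$ with $\mu\{\Delta_v=r_v\}=0$. Let $B_v=\{\Delta_v>r_v\}$.

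For $P=(u,H)\in\mathcal P$ let $\nu_{P,T}$ be the law of (9). By homogeneity $(v,\Phi_{Tu,TH}(v))\in K$. So Lemma 3(a) gives
$$\nu_{P,T}(B_v)\ll e^{-|v|^{1/2}/d}$$
uniformly in $T$, and this is summable over $v$. For a large constant $C$, the open set
$$O_{P,T}=\{\Lambda:\ h_k(a_{Tu}\Lambda)>TH_k-C\text{ for all }k\}$$
has full $\nu_{P,T}$-measure. The set $Z$ of lattices that are not totally irrational is a countable union of compact null sets. Thus Lemma 1 applies.

Let $\Lambda\in W$. Then $\mathcal P\subset K(\Lambda)$ by the choice of $O_{P,T}$. Also $\Delta_v(\Lambda)=o(|v|)$ for integer $v$, and by (8) for all $v\in\mathfrak a$. If $(u,H)\in K(\Lambda)$, then along a subsequence $h(a_{tu}\Lambda)/t$ tends to some $H'\ge H$. As $K$ is a closed cone, $(u,H')\in K$. As it is hereditary, $(u,H)\in K$. ∎

*Proof of Theorem B.* By (8), the function
$$(u,H)\mapsto\limsup_{t\to\infty}\min_k\big(h_k(a_{tu}\Lambda)/t-H_k\big)$$
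is Lipschitz. Hence the cone $K(\Lambda)$ is closed. It contains $(0,0)$. Inequality (8) with $v=0$ gives (K1). If $h(a_{tu}\Lambda)\ge tH-o(t)$, then (8) and (7) give $h(a_{tv}\Lambda)\ge t\Phi_{u,H}(v)-o(t)$. This is (K2).

Conversely, let $K$ satisfy the conditions. By (K2) it is hereditary and contains $\mathfrak a\times\{0\}$. If $(u,H)\in K$ and $u\ne0$, then $\sigma_k(u)>0$ for $0<k<d$, so $(u,\theta H)$ is a target for $0\le\theta<1$. If $u=0$, then $H=0$. Hence targets are dense in $K$.

Apply Proposition 4 to a countable set of targets dense in $K$. Since $K(\Lambda)$ is closed, it equals $K$. ∎

For $0<k<d$ let $c^k\in\mathcal C$ be the polygon $c^k_j=\min\big(\frac jk,\frac{d-j}{d-k}\big)$. Every $H\in\mathcal C$ satisfies $H\ge H_kc^k$. Applying this to $\sigma(u-v)$ gives, for $\theta\ge0$,
$$\Phi_{u,\theta c^k}(v)\le\big(\theta-\sigma_k(u-v)\big)^+c^k.\tag{10}$$

*Proof of Corollary C.* We have $\delta_k^\Lambda(u)=\max\{H_k:(u,H)\in K(\Lambda)\}$. The second set of inequalities in the corollary is equivalent to $\delta\ge\delta_kc^k$ for all $k$, where $\delta=(0,\delta_1,\dots,\delta_{d-1},0)$. So necessity follows from (7) and (8).

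Conversely, the $\delta_k$ are Lipschitz, so $K=\{(v,H):H\le\delta(v)\}$ is a hereditary closed cone. Let $\mathcal P$ consist of the pairs $(u,\theta\delta_k(u)c^k)$ with $u\ne0$ rational, $\theta\in(0,1)$ rational and $0<k<d$. These are targets, because $\delta_k(u)c^k\le\delta(u)\le\sigma(u)$.

By (10), the corresponding $\Phi(v)$ is at most $\delta_k(v)c^k\le\delta(v)$. Proposition 4 gives a lattice with $\delta^\Lambda_k=\delta_k$ at rational points, and hence everywhere by continuity. ∎

## 5. Proof of Theorem A

### 5.1. The exponent in terms of the escape cone

The following translation is essentially in [G5]:
$$\psi(\Lambda)=\limsup_{|v|\to\infty}\frac{h_1(a_v\Lambda)}{\sigma_1(v)}=\max\frac{H_1}{\sigma_1(u)},\qquad \psi(\Lambda^*)=\max\frac{H_{d-1}}{\sigma_{d-1}(u)}.\tag{11}$$
The maxima are over $(u,H)\in K(\Lambda)$ with $u\ne0$.

We prove the first equality. The limsup lies in $[0,1]$. If $\Lambda$ has a nonzero point in a coordinate hyperplane, say $x_d=0$, then both sides equal 1: use the multiples of $x$ and $v=t(1,\dots,1,1-d)$. Assume there is no such point.

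If $\Pi(x)=e^{-\eta}\le|x|^{-\gamma}$ with $\gamma>0$, put $v_i=\log|x_i|+\eta$. Then $|a_vx|=e^{-\eta}$ and $\sigma_1(v)=\log|x|+\eta$. So infinitely many such $x$ force the limsup to be at least $\gamma/(1+\gamma)$.

Conversely, suppose $h_1(a_v\Lambda)\ge\theta\sigma_1(v)$ for unbounded $v$, where $0<\theta<1$. We get lattice points with $0<\Pi(x)\le e^{-\theta\sigma_1(v)}$ and $|x|\le e^{(1-\theta)\sigma_1(v)}$. Infinitely many of them are distinct, so $\omega(\Lambda)\ge\theta/(1-\theta)$.

The second equality holds because all limit points of $(v,h(a_v\Lambda))/\sigma_1(v)$ as $|v|\to\infty$ lie in $K(\Lambda)$, by (7) and (8). The last follows from $h_k(a_v\Lambda^*)=h_{d-k}(a_{-v}\Lambda)$.

For a concave polygon, the coordinates of index $1$ and $d-1$ differ by a factor of at most $d-1$. Applying this to $H$ and $\sigma(u)$ in (11) recovers (1).

### 5.2. Existence

Assume (1), and put
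$$K=\{(v,H):\ H_1\le p\,\sigma_1(v),\ \ H_{d-1}\le p^*\sigma_{d-1}(v)\},\qquad u=(1,\dots,1,1-d).$$
Let $\mathcal P$ consist of the targets $(u,\theta c^1)$ with $\theta=(1-1/l)p$ and $(-u,\theta c^{d-1})$ with $\theta=(1-1/l)p^*$, for $l\in\mathbb N$.

Consider a target of the first kind and put $\eta=\sigma_1(u-v)\ge0$. If $\eta\ge\theta$, then $\Phi(v)=0$ by (10). Otherwise, since $v_i\ge1-\eta$ for $i<d$, we have $\sigma_k(v)\ge k(1-\eta)$ for $0<k<d$. As $\theta-\eta\le\theta(1-\eta)$, inequality (10) gives
$$\Phi(v)_1\le\theta\sigma_1(v),\qquad \Phi(v)_{d-1}\le\frac{\theta}{(d-1)^2}\,\sigma_{d-1}(v).$$
By (1), $(v,\Phi(v))\in K$. Targets of the second kind are symmetric under $v\mapsto-v$, $k\mapsto d-k$.

Proposition 4 and (11) now give totally irrational lattices with $\psi(\Lambda)=p$ and $\psi(\Lambda^*)=p^*$.

### 5.3. Lower bound for the dimension

Put $D=d^2-1$. Give $G$ the right-invariant metric defined by $\operatorname{tr}(\xi\xi^{\mathsf T})$ on its Lie algebra. Then $\Lambda\mapsto\Lambda^*$ is an isometry of $\mathcal L_d$.

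For the target $(-u,\theta c^{d-1})$ we now use the images under duality of the measures (9) attached to $(u,\theta c^1)$. They have bounded densities and satisfy Lemma 3(a)–(c), which is all that the proof of Proposition 4 used. By the second part of Lemma 1, it therefore suffices to prove that the measures attached to $(u,\theta c^1)$ satisfy
$$(\nu_T\times\nu_T)\{\rho(\Lambda,\Lambda')<r\}\ll r^{D-\theta}\tag{12}$$
for small $r$, uniformly in $T$. Indeed, (12) bounds $I_s(\nu_T)$ for every $s<D-\theta$.

Put $Q=e^{(1-\theta)T}$. For a suitable constant $C$, the primitive vector $a_{-Tu}gb_{TH}e_1$ of the lattice (9) lies in
$$R=\{x:\ C^{-1}Q\le|x_i|\le CQ\ \ (i<d),\quad |x_d|\le CQe^{-dT}\}.$$
This set has volume $V\asymp e^{-d\theta T}$. Let $N_R(\Lambda)$ count the primitive points of $\Lambda$ in $R$. The density bound of Lemma 3(d) equals $e^{d\theta T}$ here, so
$$d\nu_T/d\mu\ll V^{-1}N_R.$$

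Rogers' formula [Ro] states that for $d\ge3$ and bounded Borel sets $R,R'$ symmetric about $0$,
$$\int N_RN_{R'}\,d\mu=\frac{\operatorname{vol}R\cdot\operatorname{vol}R'}{\zeta(d)^2}+\frac{2\operatorname{vol}(R\cap R')}{\zeta(d)}.$$
Let $G_r$ be the ball of radius $r$ about the identity. The left side of (12) is
$$\ll V^{-2}\int_{G_r}\!\int N_R(\Lambda)N_R(g\Lambda)\,d\mu\,dg\ \ll\ r^D+V^{-1}\sup_{x\in R}\operatorname{Haar}\{g\in G_r:gx\in R\}.$$

Near the identity, use the entries of $g$ other than $g_{11}$ as coordinates. The condition $gx\in R$ confines the last row of $g$ to a slab of width $O(e^{-dT})$. So the supremum is
$$\ll r^{D-1}\min(r,e^{-dT})\le r^{D-\theta}e^{-d\theta T}.$$
This proves (12).

### 5.4. Upper bound for the dimension

Fix $\gamma>0$. Let $g$ range over a compact subset of $\mathrm{GL}_d(\mathbb R)$, with rows $L_1,\dots,L_d$. Suppose $\omega(g\mathbb Z^d)>\gamma$. Then for infinitely many $l$ there is $z\in\mathbb Z^d$ with
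$$2^l\le|z|<2^{l+1},\qquad \prod_i\frac{|L_i(z)|}{|z|}\ll\varepsilon_l:=2^{-ld(1+\gamma)}.$$

Round $\max(\varepsilon_l,|L_i(z)|/|z|)$ up to a power of 2, and call the result $r_i$. Since $r_i\ll1$, we still have $\prod r_i\ll\varepsilon_l$. There are $O_\gamma(l^d)$ possible tuples $(r_i)$.

For given $z$ and $(r_i)$, the matrices with $|L_i(z)|\le r_i|z|$ for all $i$ are covered by $\ll\prod_i(r_i\varepsilon_l^{-d})\ll\varepsilon_l^{1-d^2}$ cubes of side $\varepsilon_l$. The series
$$\sum_l l^d\,2^{ld}\,\varepsilon_l^{\,s+1-d^2}$$
converges for $s>d^2-1+1/(1+\gamma)$. The condition on $g$ is invariant under scaling, so passing to $\mathcal L_d$ lowers this bound by one:
$$\dim_H\{\Lambda\in\mathcal L_d:\omega(\Lambda)>\gamma\}\le d^2-1-\frac{\gamma}{1+\gamma}.$$
By duality the same holds for $\omega(\Lambda^*)$. Letting $\gamma$ increase to the prescribed exponent gives the upper bounds in Theorem A; for exponent zero they are trivial. The lower bound in its last assertion is the case $p=p^*=\lambda/(1+\lambda)$. ∎

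## 6. Proof of Theorem D

Implied constants now depend only on $m$ and $n$.

### 6.1. Necessity

Points with $\Sigma Y\le\Sigma X$ belong to $A(\Theta)$, respectively $A(\Theta^{\mathsf T})$, by Minkowski's linear forms theorem. Let $(x,y)\in A(\Theta)$ with $x\ne0$, and let $q$ solve (2).

Suppose (3) holds, and let $J=\{j:Y_j>y_j-r\}$. Minkowski's theorem gives an integer $1\le l\le e^{tr}$ with $\|l(\Theta q)_j\|\le e^{-tY_j}$ for $j\in J$. For $j\notin J$ we have $\|l(\Theta q)_j\|\le e^{-t(Y_j-\varepsilon)}$. So the vectors $lq$ show that $(X,Y)\in A(\Theta)$.

Suppose (4) holds. By monotonicity we may assume
$$Y_i\ge x_i+s,\qquad X_j\le(y_j-s)^+,\qquad \Sigma Y\le s+\Sigma X.$$
Then $\Sigma X\ge\Sigma x>0$. Delete the rows of $\Theta$ with $X_j=0$; the corresponding coordinates of the solution will be zero. We may thus assume $X_j\le y_j-s$ for all $j$.

Put $d=m+n$, and consider the unimodular lattice and the box
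$$\{(w,z):w\in\mathbb Z^n,\ z\in\Theta^{\mathsf T}w+\mathbb Z^m\},\qquad \{|w_j|\le e^{tX_j},\ |z_i|\le e^{-tY_i}\}.$$
Choose $\xi\equiv\Theta q\pmod{\mathbb Z^n}$ with $|\xi_j|=\|(\Theta q)_j\|$. The nonzero linear form $q\cdot z-\xi\cdot w$ is integral on the lattice. On the box its absolute value is at most $de^{-t(s-\varepsilon)}$. Hence the last successive minimum of the box satisfies $\lambda_d\gg e^{t(s-\varepsilon)}$.

Minkowski's second theorem gives $\lambda_1^{d-1}\lambda_d\le e^{ts}$, so $\lambda_1\ll e^{t\varepsilon}$. For $\varepsilon<s$ and large $t$, a lattice point attaining $\lambda_1$ has $|z|<1$, and hence $w\ne0$. Thus $(X,Y)\in A(\Theta^{\mathsf T})$.

### 6.2. A random matrix with one prescribed approximation

We regard matrices as points of $\mathbb T^{n\times m}$, where $\mathbb T=\mathbb R/\mathbb Z$. Let $P=(x,y)\in\mathcal Q$ with $x\ne0$. By Bertrand's postulate choose distinct primes $q_i$ with $e^{x_i}\le q_i\ll e^{x_i}$. The group
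$$S=\{z\in\mathbb T^m:z\cdot q=0\}$$
is a connected torus if $m\ge2$, and is cyclic of prime order $q_1$ if $m=1$.

Let $\Theta$ have rows
$$\theta_j=\zeta_j+(\xi_j/q_1)e_1,$$
where $\zeta_j$ is uniform on $S\setminus\{0\}$, $\xi_j$ is uniform on $[e^{-y_j},2e^{-y_j}]$, and all these variables are independent. Then $\theta_j\cdot q=\xi_j$ modulo 1. Denote the law of $\Theta$ by $\nu_P$.

The law of $\theta_j$ is at most twice the $S$-invariant lift of the law of $\xi_j$ modulo 1. So $\nu_P$ has a bounded density. For $k\notin\mathbb Zq$, the Fourier coefficient of $\zeta_j$ at $k$ is $0$ if $m\ge2$, and is $-1/(q_1-1)$ if $m=1$. Hence $\nu_{TP}$ converges weakly to Haar measure as $T\to\infty$.

For $v=(X,Y)\in\mathcal Q$, let $E_v$ be the set of $\Theta$ for which
$$|k_i|\le e^{X_i}\ \ (i\le m),\qquad \|(\Theta k)_j\|<e^{-Y_j}\ \ (j\le n)$$
has a nonzero integer solution $k$. For $v\in\mathcal Q'$ define $E'_v$ in the same way using $\Theta^{\mathsf T}$. These sets are open and have null boundary. Put $v^R=(X+R\mathbf 1,(Y-R\mathbf 1)^+)$, where $\mathbf 1=(1,\dots,1)$.

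**Lemma 5.** *Let $R\ge1$.*

*(a) If $v^R\notin M(P)$, then $\nu_P(E_v)\ll(1+|v|)e^{-R}$.*

*(b) If $v^R\notin M'(P)$, then $\nu_P(E'_v)\ll(1+|v|)e^{-R}$.*

*Proof.* In both cases $\Sigma(Y-R\mathbf 1)^+>\Sigma X+R$. In particular some coordinate of $Y$ exceeds $R$, and so
$$\Sigma Y-\Sigma X\ge2R.\tag{13}$$
We use repeatedly that a variable uniform on an interval of length $\ell$ has density $\ll1/\min(1,\ell)$ modulo 1.

(a) First let $k\notin\mathbb Zq$. We claim that $\mathbb P\{\|\theta_j\cdot k\|<\eta\}\ll\eta$ for all $\eta>0$. If $m\ge2$, then $\theta_j\cdot k$ is uniform. If $m=1$, it equals $(a+k\xi_j)/q_1$, where $a$ is uniform on the nonzero residues modulo $q_1$. There are two cases.

- If $|k|e^{-y_j}\ge1/4$, then $k\xi_j$ has density $O(1)$ modulo 1, and hence so does $(a+k\xi_j)/q_1$.
- Otherwise $|k\xi_j|<1/2$, so $\|\theta_jk\|\ge\frac12\|a/q_1\|$. Moreover $\mathbb P\{\|a/q_1\|<2\eta\}\le8\eta$.

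This proves the claim. The rows are independent, so these $k$ contribute $\ll e^{\Sigma X-\Sigma Y}\le e^{-R}$ in total.

Now let $k=\pm lq$ with $e^r\le l<e^{r+1}$, where $r\ge0$ is an integer. The bounds on $k$ force $X_i\ge x_i+r$, so $r\le|v|$. Since (3) fails for $v^R$, the set
$$J=\{j:\ Y_j>R,\ Y_j-R>y_j-r\}$$
satisfies $\sum_{j\in J}(Y_j-R)>r$. Hence $\sum_{j\in J}Y_j>r+R$.

For $j\in J$ we have $e^{-Y_j}<le^{-y_j}$. So the event $\|l\xi_j\|<e^{-Y_j}$ is impossible if $le^{-y_j}<1/4$, and has probability $\ll e^{-Y_j}$ otherwise. Each $r$ therefore contributes $\ll e^re^{-r-R}$. Summing over $r$ proves (a).

(b) Fix $w\in\mathbb Z^n\setminus\{0\}$. Given $\xi=(\xi_j)$, the point $\Theta^{\mathsf T}w$ lies in the coset $\{z:z\cdot q=w\cdot\xi\}$ of $S$. Its law is at most $\kappa(w)$ times the uniform law on that coset. Here $\kappa(w)=q_1$ if $m=1$ and $w\in q_1\mathbb Z^n$, and $\kappa(w)=2$ otherwise. For any box we have
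$$\sum_{w\ne0,\ |w_j|\le W_j}\kappa(w)\ll\prod_j\max(1,W_j),\tag{14}$$
because the nonzero multiples of $q_1$ make up a proportion $O(1/q_1)$ of its integer points.

Put $\alpha=\max_iq_ie^{-Y_i}$, attained at $i_0$, and $\beta=\max_j|w_j|e^{-y_j}$. For a uniform point $z$ of a coset of $S$, the coordinates other than $z_{i_0}$ are independent and uniform. Given these, $z_{i_0}$ is uniform on $q_{i_0}$ equally spaced points. So the box $\{\|z_i\|<e^{-Y_i}\}$ has mass $\ll e^{-\Sigma Y}(1+1/\alpha)$.

The coset misses this box unless $\|w\cdot\xi\|<m\alpha$. That event has probability $\ll\min(1,\alpha/\min(1,\beta))$. Therefore $w$ is a solution with probability
$$\ll\kappa(w)\,e^{s(w)-\Sigma Y},\qquad s(w)=\big\lfloor(-\log\max(\alpha,\beta))^+\big\rfloor.$$

By (13) and (14), the vectors with $s(w)\le R$ contribute $\ll e^{-R}$.

Suppose that $s(w)=s>R$ for some $w$. Then $Y_i\ge x_i+s$ for all $i$, so $s\le|v|$. Also $|w_j|\le e^{y_j-s}$ for all $j$, so some $y_j\ge s$. By (14), the vectors with this value of $s$ contribute $\ll e^{s+\Xi-\Sigma Y}$, where
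$$\Xi=\sum_j\min\big(X_j,(y_j-s)^+\big).$$
Condition (4) fails for $v^R$ with the parameter $s-R$. Since some $y_j\ge s$, this gives
$$\Sigma Y-mR>s-R+\sum_j\min\big(X_j+R,(y_j-s+R)^+\big)\ge s+\Xi.$$
So each $s$ contributes $\ll e^{-R}$. Summing over $s$ proves (b). ∎

### 6.3. Sufficiency

**Proposition 6.** *Let $A\subset\mathcal Q$ and $A'\subset\mathcal Q'$ be closed cones. Let $\mathcal P\subset\mathcal Q$ and $\mathcal P'\subset\mathcal Q'$ be countable sets, not both empty, of points $(x,y)$ with $x\ne0$. Suppose that $M(P)\subset A$ and $M'(P)\subset A'$ for $P\in\mathcal P$, and that $M(P)\subset A'$ and $M'(P)\subset A$ for $P\in\mathcal P'$. Then some matrix with algebraically independent entries satisfies*
$$\mathcal P\subset A(\Theta)\subset A,\qquad \mathcal P'\subset A(\Theta^{\mathsf T})\subset A'.$$

*Proof.* We apply Lemma 1 on the torus. For $P=(x,y)\in\mathcal P$ use the measures $\nu_{TP}$ and the open sets
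$$O_{P,T}=\{\Theta:\ \|(\Theta q)_j\|<3e^{-Ty_j}\text{ for all }j\},$$
where $q$ is the vector chosen for $TP$. For $P\in\mathcal P'$ use the transposed construction. Let $Z$ be the set of matrices with algebraically dependent entries.

For nonzero integer points $v$ put $\tilde v=v^R$ with $R=|v|^{1/2}$. The sets $B_i$ are the $E_v$ with $\tilde v\notin A$ and the $E'_v$ with $\tilde v\notin A'$. Since $M(TP)=TM(P)$ and $M'(TP)=TM'(P)$, Lemma 5 gives the summability in (5).

Take $\Theta\in W$. Then $\mathcal P\subset A(\Theta)$. If $0\ne(x,y)\in A(\Theta)$, then rounding the exponents in (2) gives integer points $v$ and numbers $t\to\infty$ with $\Theta\in E_v$ and $v/t\to(x,y)$. All but finitely many of these $v$ have $\tilde v\in A$. As $\tilde v/t\to(x,y)$, we get $(x,y)\in A$. The same argument applies to $\Theta^{\mathsf T}$. ∎

To finish the proof of Theorem D, note that points with $x\ne0$ are dense in $A$ and in $A'$, by monotonicity. Apply Proposition 6 to countable dense sets of such points, and use that $A(\Theta)$ and $A(\Theta^{\mathsf T})$ are closed. ∎

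## 7. Proof of Corollary E

With suprema over $(x,y)\in A(\Theta)$, $x\ne0$, we have
$$\omega(\Theta)=\sup\frac{\min_jy_j}{\max_ix_i},\qquad \omega_\times(\Theta)=\frac mn\sup\frac{\Sigma y}{\Sigma x}.\tag{15}$$

We check the second formula; the first is proved in the same way. Given a solution $q$ of the multiplicative inequality with $\gamma>0$, put $x_i=\log\max(1,|q_i|)$. Choose $y\ge0$ with $\|(\Theta q)_j\|\le e^{-y_j}$ and $\Sigma y=\frac nm\gamma\,\Sigma x$. As $q\to\infty$, the limit points of $(x,y)/\Sigma x$ lie in $A(\Theta)$.

Conversely, a point of $A(\Theta)$ with $\Sigma y>\frac nm\gamma\,\Sigma x>0$ gives solutions for which $\prod_j\|(\Theta q)_j\|\to0$. Either infinitely many of them are distinct, or the product vanishes for some $q$ and all multiples of $q$ are solutions.

We also note that (3) implies $\Sigma Y\le\Sigma y+r$ and $\Sigma X\ge\Sigma x+r$. Hence
$$\Sigma Y\le\max(1,\Sigma y/\Sigma x)\,\Sigma X\qquad\text{for all }(X,Y)\in M(x,y).\tag{16}$$
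Below, a condition $\Sigma Y\le w\,\Sigma X$ is void when $w=\infty$.

**(a)** Put $w=n\gamma/m$ and $w'=m\gamma'/n$. Let
$$f(s)=\frac{1+ms}{1+(m-1)s},$$
an increasing function of $s\ge0$. The first inequality in (a) says that $w'\ge f\big(\frac{w-1}{m+n-1}\big)$.

For necessity, let $(x,y)\in A(\Theta)$ with $\Sigma x=1<\Sigma y$. Choose $s>0$ with $\sum_j(y_j-s)^+=1+(m-1)s$. Then $s\ge(\Sigma y-1)/(m+n-1)$. The point $(X,Y)=((y-s\mathbf 1)^+,x+s\mathbf 1)$ satisfies (4) and has $\Sigma Y/\Sigma X=f(s)$. By (15) this gives the first inequality, which is trivial when $w=1$. The second is symmetric.

For sufficiency take $A=\{\Sigma Y\le w\,\Sigma X\}$ and $A'=\{\Sigma Y\le w'\,\Sigma X\}$. Let $\mathcal P$ consist of the points $P=(\mathbf 1/m,\tau\mathbf 1/n)$ with rational $\tau\in[1,w]$. Define $\mathcal P'$ symmetrically. By (16), $M(P)\subset A$.

Suppose that $(X,Y)$ satisfies (4), and let $\Xi$ be the sum on its right side. Then
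$$\Sigma Y\le s+\Xi,\qquad \Xi\le\Sigma X,\qquad 1+(m-1)s\le\Xi\le(\tau-ns)^+.$$
Thus $s\le(\tau-1)/(m+n-1)$, and $\Sigma Y/\Sigma X\le1+s/\Xi\le f(s)\le w'$. So $M'(P)\subset A'$. Proposition 6 and (15) give the required matrix.

**(b)** If $\gamma=\infty$, then $\gamma_\times=\infty$, and $\Theta=0$ attains this pair. Let $\gamma<\infty$. For $\eta\ge0$,
$$k\eta\le\varphi_k(\gamma)\iff\eta\le\gamma\big(1+(k-1)\eta\big).\tag{17}$$

For necessity, the inequalities $m/n\le\omega\le\omega_\times$ follow from (15) and Minkowski's theorem. Let $\omega(\Theta)=\gamma$, and let $(x,y)\in A(\Theta)$ with $\Sigma x=1$. Order the rows so that $y_1\le\dots\le y_n$.

Put $\eta=y_k/k$ and $r=(k-1)\eta$. Then $((1+r)\mathbf 1,\eta\mathbf 1)$ satisfies (3), since only indices $j<k$ enter the sum. So $\eta\le\gamma(1+r)$, and $y_k\le\varphi_k(\gamma)$ by (17). Summing over $k$ gives the upper bound.

For sufficiency put $w=n\gamma_\times/m$, and take
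$$A=\{\min Y\le\gamma\max X,\ \ \Sigma Y\le w\,\Sigma X\},\qquad A'=\mathcal Q',\qquad \mathcal P'=\varnothing.$$
The cone $A$ contains all points with $\Sigma Y\le\Sigma X$, because $\gamma\ge m/n$. Let $\mathcal P$ consist of $(\mathbf 1,\gamma\mathbf 1)$ and of all $(e_1,y)$ with $y\ge0$ rational, $y_k\le\varphi_k(\gamma)$ and $\Sigma y\le w$. Every $(x,y)\in\mathcal P$ has $\max x=1$ and $y_k\le\varphi_k(\gamma)$ for all $k$.

Let $(X,Y)$ satisfy (3) for such a point. By (16), $\Sigma Y\le w\,\Sigma X$. Put $\eta=\min Y$, and suppose that the sum in (3) has $k-1$ terms. Then $r\ge(k-1)\eta$ and $\max X\ge1+r$.

If $k-1=n$, then $\eta\le r/n\le\gamma\max X$. Otherwise some index $j\le k$ is absent from the sum, and
$$k\eta\le\eta+r\le y_j\le\varphi_j(\gamma)\le\varphi_k(\gamma).$$
By (17), again $\eta\le\gamma\max X$. Thus $M(P)\subset A$ for all $P\in\mathcal P$.

The supremum of $\Sigma y/\Sigma x$ over $\mathcal P$ is $w$, because $w\le\sum_k\varphi_k(\gamma)$. Proposition 6 and (15) give a matrix with $\omega(\Theta)=\gamma$ and $\omega_\times(\Theta)=\gamma_\times$. ∎
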